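\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\bf \Large
A short proof of the Chen--Ye--Zhou theorem\\[2mm]
on nonpositive Gaussian curvature in $\R^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the equation
$$
\Delta u+K(x)e^{2u}=0\quad{\rm in}\;\;\R^2
$$
with $K\le 0$. Under weighted $L^1$ and $L^p$ conditions on $K$, Chen, Ye and Zhou proved that for each $\alpha$ in an explicit interval $(0,\alpha_1(K))$ there is exactly one solution of the form $\alpha\ln|x|+O(1)$, and that the remainder tends to a constant at a power rate. We give a short proof. Jensen's inequality and Schauder's theorem produce the solution directly as a logarithmic potential, and H\"older's inequality with a change of scale gives its expansion. No barriers, elliptic estimates or energy estimates are needed. The rate improves to $O(|x|^{-\gamma})$ for all $0<\gamma<\min\{1,2(\alpha_1(K)-\alpha)\}$. The same construction also recovers their second theorem, on solutions whose remainder has no limit.
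\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq}
\Delta u+K(x)e^{2u}=0\quad{\rm in}\;\;\R^2.
\end{equation}
Throughout, $K\in L^\infty_{loc}(\R^2)$ is nonpositive and not almost everywhere zero. A solution is a continuous function satisfying \eqref{eq} in the sense of distributions. Geometrically, \eqref{eq} says that the metric $e^{2u}|dx|^2$ has Gaussian curvature $K$, and $\int_{\R^2}Ke^{2u}dx$ is its total curvature.

\medskip
Solvability depends on the size of $K$ at infinity. There is no solution if $K\equiv-1$ (Ahlfors \cite{Ah}), or if $K\le -C|x|^{-2}$ for large $|x|$ with $C>0$ (Sattinger \cite{S}, Ni \cite{N}). When $K$ decays like a faster power, Ni \cite{N} constructed solutions with
\begin{equation}\label{b1}
u(x)=\alpha\ln|x|+O(1)\quad{\rm as}\;\;|x|\to\infty
\end{equation}
for small $\alpha>0$; see also \cite{McO,CN1}. To describe later work, write $\jb{x}=1+|x|$ and
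$$
\alpha_p(K)=\sup\left\{a\in\R:\ \int_{\R^2}|K(x)|^p\jb{x}^{2ap+2(p-1)}dx<\infty\right\},\qquad p\ge1,
$$
where $\sup\emptyset=-\infty$. This number is due to Cheng--Ni \cite{CN2} for $p=1$ and to Chen--Ye--Zhou \cite{CYZ} for $p>1$. Let $0<\alpha<\alpha_1(K)$. Cheng--Ni obtained a unique solution with \eqref{b1} when $|K|$ grows at most polynomially. With no growth condition, Cheng--Lin \cite{CL} proved by a variational method that exactly one solution satisfies
\begin{equation}\label{CL}
\int_{\R^2}Ke^{2u}dx=-2\pi\alpha,\qquad \int_{|x|>1}\big|\nabla(u-\alpha\ln|x|)\big|^2dx<\infty.
\end{equation}
Chen--Ye--Zhou then showed that an integral condition on $K$ is enough for \eqref{b1}. Our aim is a simple proof of their result \cite[Theorem 1.1]{CYZ}, which we state with a better remainder.

\begin{teo}\label{main}
Suppose that $\alpha_1(K)>0$ and that $\alpha_p(K)>-\infty$ for some $p>1$. For each $\alpha\in(0,\alpha_1(K))$, exactly one solution $u_\alpha$ of \eqref{eq} satisfies \eqref{b1}. Its total curvature is $-2\pi\alpha$, and there is $c_\alpha\in\R$ such that, as $|x|\to\infty$,
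\begin{equation}\label{rate}
u_\alpha(x)=\alpha\ln|x|+c_\alpha+O(|x|^{-\gamma})\quad\mbox{whenever }\; 0<\gamma<\min\{1,\,2(\alpha_1(K)-\alpha)\}.
\end{equation}
In particular,
\begin{equation}\label{oldrate}
u_\alpha(x)=\alpha\ln|x|+c_\alpha+o\Big(|x|^{-\frac{2\beta}{1+2\beta}}\Big)\quad\mbox{whenever }\;0<\beta<\alpha_1(K)-\alpha.
\end{equation}
\end{teo}

\begin{remark}
The expansion in \cite{CYZ} is \eqref{oldrate}. Neither of the two upper bounds on $\gamma$ in \eqref{rate} can be raised; see Remark \ref{sharp}.
\end{remark}

The proof in \cite{CYZ} first estimates logarithmic potentials by cutting the plane into three regions. This yields a subsolution and a supersolution, and Perron's method gives a solution between them. Two cut-off arguments, through the Dirichlet energy, then determine the total curvature. Only after that is the solution identified with a potential and expanded. Barriers are also the classical tool on other surfaces \cite{KW,HT}. For the analogous $Q$-curvature equation with polynomially bounded $K$, Huang--Ye--Zhou \cite{HYZ} fix the total curvature in advance and use the Leray--Schauder theorem, with a priori bounds from elliptic theory. They obtain a power rate from the Kelvin transform, $L^p$ regularity and the Sobolev embedding.

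\medskip
We take as unknown the density $\rho$ of the normalized curvature measure with respect to
\begin{equation}\label{mu}
d\mu(y)=|K(y)|\jb{y}^{2\alpha}dy.
\end{equation}
It suffices to solve $\rho=e^{-2\alpha G\rho}/\int e^{-2\alpha G\rho}d\mu$, where $G$ is an integral operator with an explicit \emph{nonnegative} kernel. The numerator is at most $1$, and Jensen's inequality bounds the denominator from below, uniformly over all probability densities. So Schauder's theorem applies to a set of uniformly bounded densities. The resulting solution is by construction a potential with the right total curvature. Its expansion follows from H\"older's inequality on the whole plane, because $\ln(|x-y|/|x|)$ depends only on the complex quotient $y/x$.

\medskip
The fixed point scheme has precedents. The equation for $\rho$ is a mean field equation, a viewpoint used for \eqref{eq} by Chanillo--Kiessling \cite{CK}, who treat bounded $K$ by statistical mechanics. The normalization is the one in \cite{HYZ}. Applying Schauder's theorem to a normalized exponential, with the normalizing constant controlled by convexity, is an idea from the complex Monge--Amp\`ere equation on compact manifolds; see \cite[Section 4]{EGZ} and \cite[Theorem 6.1]{BEGZ}. Our contribution is to combine a planar form of this scheme with the scaling estimate of Lemma \ref{decay}. No result of the papers above is used in the proof of Theorem \ref{main}.

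\medskip
The construction does not involve $\alpha_p(K)$ for $p>1$, so it also tells us what happens without that hypothesis. Let $B_r(x)$ be the open disc of center $x$ and radius $r$, let $B_r=B_r(0)$, and consider the Kato-type quantity
$$
P_\alpha(x)=\int_{B_1(x)}\ln\frac1{|x-y|}\,d\mu(y).
$$

\begin{teo}\label{crit}
Let $0<\alpha<\alpha_1(K)$. A solution $u$ of \eqref{eq} with \eqref{b1} exists if and only if $P_\alpha$ is bounded. In that case $u$ satisfies \eqref{CL}, and $u-\alpha\ln|x|$ has a limit at infinity if and only if $P_\alpha(x)\to0$ as $|x|\to\infty$.
\end{teo}

The relevance of Kato's class was pointed out in \cite{CYZ}. Their second result, \cite[Theorem 1.2]{CYZ}, concerns one explicit curvature $K_0$ and follows from Theorem \ref{crit} by a short computation.

\medskip
Section 2 contains the scaling estimate and uniqueness, and Section 3 completes the proof of Theorem \ref{main}. Section 4, which is not needed for that proof, treats Theorem \ref{crit} and $K_0$. The letters $C,c$ stand for positive constants that may vary, and integrals with no indicated domain are over $\R^2$.

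\section{Preliminaries}

We use three textbook facts; see \cite[Corollary 11.2]{GT} for the first, and \cite[Chapter 4]{GT}, \cite[Chapters 2 and 3]{R} for the others.
\begin{itemize}
\item[(F1)] (Schauder) A continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.
\item[(F2)] If $f\in L^\infty_{loc}(\R^2)$ and $\int|f(y)|\ln(2+|y|)dy<\infty$, then $\int\ln|x-y|f(y)dy$ is a $C^1$ function of $x$ with distributional Laplacian $2\pi f$.
\item[(F3)] (Liouville) A bounded subharmonic function on $\R^2$ is constant.
\end{itemize}

The hypothesis on $\alpha_p(K)$ enters only in the next lemma. Its proof opens with an interpolation which plays the role of \cite[Lemma 2.1]{CYZ}.

\begin{lemma}\label{decay}
Let $K$, $\alpha$ and $\gamma$ be as in Theorem \ref{main}, and let $\mu$ be given by \eqref{mu}. Then
\begin{equation}\label{dec}
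\int\left|\ln\frac{|x-y|}{|x|}\right|d\mu(y)\le C|x|^{-\gamma}\quad\mbox{for all }\;x\ne0.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $F=|K|\jb{y}^{2\alpha+\gamma+2}$ and $d\tau=\jb{y}^{-2}dy$, so that $d\mu=\jb{y}^{-\gamma}F\,d\tau$. Since $2\alpha+\gamma<2\alpha_1(K)$ and $\alpha_p(K)>-\infty$, the functions $F\jb{y}^{\e}$ and $F^p\jb{y}^{-m}$ belong to $L^1(\tau)$ for some small $\e>0$ and large $m>0$. With $\theta=\frac{\e}{\e+m}$ and $s=1+\theta(p-1)>1$,
$$
F^s=\big(F\jb{y}^{\e}\big)^{1-\theta}\big(F^p\jb{y}^{-m}\big)^{\theta}\le F\jb{y}^{\e}+F^p\jb{y}^{-m}.
$$
Hence $F\in L^s(\tau)$. Let $t=\frac{s}{s-1}$. By H\"older's inequality and $\jb{y}\ge|y|$, the left side of \eqref{dec} is at most $\|F\|_{L^s(\tau)}$ times
$$
\left(\int\left|\ln\frac{|x-y|}{|x|}\right|^t\frac{dy}{|y|^{\gamma t+2}}\right)^{1/t}
=|x|^{-\gamma}\left(\int\big|\ln|1-z|\big|^t\frac{dz}{|z|^{\gamma t+2}}\right)^{1/t},
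$$
where we identified $\R^2$ with $\mathbb{C}$ and substituted $y=xz$. The last integral converges at $0$ because $\ln|1-z|=O(|z|)$ and $\gamma<1$, at $1$ because the singularity is logarithmic, and at infinity because $\gamma>0$. \hfill$\Box$

\medskip
Uniqueness follows from the usual Liouville argument; compare \cite[Lemma 2.3]{CYZ}.

\begin{lemma}\label{uniq}
Two solutions $u,\widetilde u$ of \eqref{eq} whose difference is bounded are equal.
\end{lemma}

\noindent{\bf Proof.} The function $w=u-\widetilde u$ satisfies $\Delta w=|K|(e^{2u}-e^{2\widetilde u})$, so it is subharmonic on the open set $\{w>0\}$. Thus $\max\{w,0\}$ is subharmonic on $\R^2$, and constant by (F3). If this constant were positive, $w$ would equal it, and the equation for $w$ would force $K=0$ almost everywhere. Hence $u\le\widetilde u$, and by symmetry $u=\widetilde u$. \hfill$\Box$

\section{Proof of Theorem \ref{main}}

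We first construct the solution, assuming only that $0<\alpha<\alpha_1(K)$.

\begin{proposition}\label{exist}
Let $0<\alpha<\alpha_1(K)$. There are a bounded function $\rho\ge0$ with $\int\rho\,d\mu=1$ and a constant $c_\alpha$ such that
\begin{equation}\label{rep}
u_\alpha(x)=c_\alpha+\alpha\int\ln|x-y|\,\rho(y)\,d\mu(y)
\end{equation}
solves \eqref{eq} and has total curvature $-2\pi\alpha$.
\end{proposition}

\noindent{\bf Proof.} Since $|x-y|\le\jb{x}\jb{y}$ and $\jb{y}\le\jb{x}(1+|x-y|)$, we have
$$
0\le G(x,y):=\ln\frac{\jb{x}\jb{y}}{|x-y|}\le 2\ln\jb{x}+\ln\Big(1+\frac1{|x-y|}\Big).
$$
Fix a disc $B$ with $\mu(B)>0$. The measure $\mu$ is finite and has a locally bounded density, so the upper bound shows that $G(x,\cdot)\in L^2(\mu)$ for each $x$, and that
$$
M:=\sup_{y\in\R^2}\frac1{\mu(B)}\int_BG(x,y)\,d\mu(x)<\infty.
$$
Set $\Lambda=e^{2\alpha M}/\mu(B)$ and
$$
\Sigma=\Big\{\rho\in L^2(\mu):\ 0\le\rho\le\Lambda,\ \int\rho\,d\mu=1\Big\}.
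$$
This set contains the constant $1/\mu(\R^2)$. It is closed, bounded and convex in $L^2(\mu)$, hence weakly sequentially compact. For $\rho\in\Sigma$, define
$$
G\rho(x)=\int G(x,y)\rho(y)\,d\mu(y),\qquad Z(\rho)=\int e^{-2\alpha G\rho}d\mu,\qquad T\rho=\frac{e^{-2\alpha G\rho}}{Z(\rho)}.
$$

By Fubini's theorem, the $\mu$-average of $G\rho$ over $B$ is at most $M$. Jensen's inequality therefore gives
$$
Z(\rho)\ge\int_Be^{-2\alpha G\rho}d\mu\ge\mu(B)e^{-2\alpha M}=\frac1\Lambda.
$$
As $e^{-2\alpha G\rho}\le1$, it follows that $T(\Sigma)\subset\Sigma$.

If $\rho_n\in\Sigma$ converges weakly to $\rho$, then $G\rho_n\to G\rho$ pointwise, because $G(x,\cdot)\in L^2(\mu)$. By dominated convergence, $Z(\rho_n)\to Z(\rho)$ and $T\rho_n\to T\rho$ strongly in $L^2(\mu)$. So $T$ is continuous and $T(\Sigma)$ is compact, and (F1) provides $\rho\in\Sigma$ with $T\rho=\rho$.

Now put
$$
u_\alpha(x)=\alpha\ln\jb{x}-\alpha G\rho(x)+\frac12\ln\frac{2\pi\alpha}{Z(\rho)}.
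$$
Since $\alpha<\alpha_1(K)$, the integral $\int\ln\jb{y}\,\rho\,d\mu$ is finite. Expanding the logarithm in $G$ and using $\int\rho\,d\mu=1$, we see that $u_\alpha$ has the form \eqref{rep}. By (F2) and $\rho=T\rho$,
$$
\Delta u_\alpha=2\pi\alpha\,\rho\,|K|\jb{x}^{2\alpha}=|K|e^{2u_\alpha}.
$$
This is \eqref{eq}, and integrating the second equality gives $\int|K|e^{2u_\alpha}dx=2\pi\alpha$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Take $u_\alpha$ from Proposition \ref{exist}. By \eqref{rep} and Lemma \ref{decay},
$$
\big|u_\alpha(x)-\alpha\ln|x|-c_\alpha\big|=\alpha\left|\int\ln\frac{|x-y|}{|x|}\,\rho(y)\,d\mu(y)\right|\le C|x|^{-\gamma}.
$$
This proves \eqref{rate}, hence \eqref{b1}, and Lemma \ref{uniq} gives uniqueness. To obtain \eqref{oldrate}, choose $\gamma$ with $\frac{2\beta}{1+2\beta}<\gamma<\min\{1,2\beta\}$. \hfill$\Box$

\begin{remark}\label{sharp}
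Let $K=-1$ on $B_1(a)$, with $a\neq0$, and $K=0$ elsewhere. By uniqueness $u_\alpha$ is radial about $a$, so it equals $\alpha\ln|x-a|+c_\alpha$ outside $B_1(a)$. Thus \eqref{rate} fails for $\gamma>1$. Next let $K=-\jb{x}^{-\ell}$ with $\ell>2$, so that $2\alpha_1(K)=\ell-2$. Then $u_\alpha$ is radial, and for $r\ge1$,
$$
\alpha-ru_\alpha'(r)=\int_r^\infty|K(s)|e^{2u_\alpha(s)}s\,ds\ge c\,r^{-2(\alpha_1(K)-\alpha)}.
$$
Dividing by $r$ and integrating up to infinity shows that \eqref{rate} fails for $\gamma>2(\alpha_1(K)-\alpha)$.
\end{remark}

\section{Curvatures with no $L^p$ bound}

\subsection{Proof of Theorem \ref{crit}.}

Let $u_\alpha$ be given by Proposition \ref{exist}, and write $\ln t=\ln^+t-\ln^+\frac1t$ in \eqref{rep}. For $|x|\ge1$, the quantity $\big|\ln^+|x-y|-\ln|x|\big|$ is at most $\ln\jb{y}$, and for fixed $y$ it tends to $0$ as $|x|\to\infty$. By dominated convergence,
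$$
\big|u_\alpha(x)-\alpha\ln|x|-c_\alpha\big|\le CP_\alpha(x)+o(1).
$$
Together with Lemma \ref{uniq}, this shows that both conditions on $P_\alpha$ are sufficient.

\medskip
Conversely, let $u$ be a solution with \eqref{b1}, and set $\xi=u-\alpha\ln|x|$. For $|x|\ge2$, Green's formula in $B_1(x)$ gives
$$
\int_{\partial B_1(x)}\big(\xi(y)-\xi(x)\big)\,d\sigma(y)=\int_{B_1(x)}\ln\frac1{|x-y|}\,|K|e^{2u}dy\ge cP_\alpha(x).
$$
Since $P_\alpha$ is nonnegative and locally bounded, it is bounded, and it tends to $0$ if $\xi$ has a limit at infinity.

\medskip
It remains to check \eqref{CL}. By the two previous paragraphs and Lemma \ref{uniq}, $u=u_\alpha$, so its total curvature is $-2\pi\alpha$. For the energy we follow \cite[Proposition 2.1]{CYZ}. The function $v=u-\frac\alpha2\ln(1+|x|^2)$ is bounded and $C^1$, and $\Delta v\in L^1(\R^2)$. Fix a smooth radial function $\eta$, with $0\le\eta\le1$, which equals $1$ on $B_{1/2}$ and $0$ outside $B_1$. With $\eta_R=\eta(\cdot/R)$,
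$$
2\int\eta_R|\nabla v|^2dx=\int v^2\Delta\eta_R\,dx-2\int\eta_R\,v\Delta v\,dx\le C
$$
uniformly in $R$. Hence $\nabla v\in L^2(\R^2)$, and \eqref{CL} follows because $\nabla(v-\xi)=O(|x|^{-3})$. \hfill$\Box$

\subsection{The curvature $K_0$.}

Let $\ell>q>1$, $a_n=(n,0)$ and $r_n=e^{-n^q}$. With $\eta$ as above, the example of \cite{CYZ} is
$$
K_0(x)=-\sum_{n\ge2}r_n^{-2}n^{-\ell}\,\eta\Big(\frac{x-a_n}{r_n}\Big).
$$
The integral of the $n$-th term is a fixed multiple of $n^{-\ell}$, so $\alpha_1(K_0)=\frac{\ell-1}2$. The following is \cite[Theorem 1.2]{CYZ}.

\begin{corollary}
Let $K=K_0$, $\alpha_*=\frac{\ell-q}2$ and $0<\alpha<\frac{\ell-1}2$. Let $u$ be the Cheng--Lin solution, that is, the unique solution of \eqref{eq} with \eqref{CL}. At infinity, $u-\alpha\ln|x|$ has a finite limit if $\alpha<\alpha_*$, is bounded with no limit if $\alpha=\alpha_*$, and is unbounded if $\alpha>\alpha_*$.
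\end{corollary}

\noindent{\bf Proof.} The disc $B_1(x)$ meets at most three of the discs $B_{r_n}(a_n)$, and these have $\big|n-|x|\big|<2$. The integral of $\ln^+\frac1{|z|}$ over a disc of given radius is largest when the center is $0$. So the $n$-th term contributes to $P_\alpha(x)$ at most
$$
Cn^{2\alpha-\ell}r_n^{-2}\int_{B_{r_n}}\ln\frac1{|z|}\,dz\le Cn^{2\alpha-\ell+q}=Cn^{2(\alpha-\alpha_*)}.
$$
Thus $P_\alpha(x)=O(|x|^{2(\alpha-\alpha_*)})$ at infinity. On $B_{r_n}(a_n)$ we have $\ln\frac1{|a_n-y|}\ge n^q$, so $P_\alpha(a_n)\ge c\,n^{2(\alpha-\alpha_*)}$. All three assertions now follow from Theorem \ref{crit}. \hfill$\Box$

\end{document}
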